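# A short proof that generic forcings have no pinched Arnol'd tongues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyland proved that, for a generic standard-like forcing $\phi$, the family of circle maps $x\mapsto x+\omega+b\phi(x)$ has no pinched Arnol'd tongue. His theorem covers piecewise linear forcings with $k>2$ break points, Lipschitz forcings and $C^r$ forcings. We derive all three cases from one elementary fact: a singular point of a circle map of finite order cannot be the only singular point on its orbit. We also obtain a measure-theoretic version of the piecewise linear case, and extend the theorem to $C^0$ and to Hölder spaces.

## 1. Introduction

A *forcing* is a continuous $1$-periodic function $\phi:\mathbb R\to\mathbb R$. It defines the maps
$$F(x)=x+\omega+b\,\phi(x),\qquad b\ge 0,\ \omega\in\mathbb R .$$
We write $f$ for the map that $F$ induces on the circle $\mathbb R/\mathbb Z$. The following definitions are those of Boyland [B].

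- The forcing is *standard-like* if $F$ is strictly increasing for every $b<1$ and is not monotone for any $b>1$.
- The forcing *pinches* if, for some $b\in(0,1]$, some $\omega$, and some coprime integers $p,q$ with $q\ge1$,
$$F^q(x)=x+p\quad\text{for all }x. \tag{1}$$

Condition (1) says that the Arnol'd tongue of rotation number $p/q$ has width zero at height $b$.

**Theorem (Boyland).** *In each of the following classes, the standard-like forcings that do not pinch form a dense $G_\delta$ subset of the standard-like forcings:*

*(a) piecewise linear (PL) forcings with exactly $k$ break points, for each $k>2$;*

*(b) Lipschitz forcings;*

*(c) $C^r$ forcings, for $r=1,2,\dots,\infty$.*

In (a) the topology is given by the break points, the slopes and an additive constant. In (b) it is given by the norm $\|\phi\|_{\rm Lip}=\|\phi\|_\infty+\|\phi'\|_\infty$. In (c) it is the $C^r$ topology.

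### Previous work

Herman [H, Ch. III] showed that nonconstant trigonometric polynomials never pinch. He deduced a genericity theorem for families with the single parameter $\omega$. Yang and Hao [YH] found pinching for PL forcings with two break points. Campbell, Galeeva, Tresser and Uherka [CGTU] proved that it always occurs in that case, so (a) is false for $k=2$.

Glendinning, Ma and Montaldi [GMM] and Boyland [B] characterized the PL maps satisfying (1). In particular, the orbit of each break point contains another break point. The paper [GMM] also counts $k$ conditions that (1) imposes on a map with $k$ break points.

To our knowledge, the only previous proof of the Theorem is that of [B]. There, (c) follows quickly from Herman's result, and most of the work goes into (a) and (b).

- For (b), Boyland fixes a tongue and a range of $b$, and replaces $\phi'$ by a simple function with values $w_i$. He then perturbs these values to separate the roots of the equations $\prod_j(1+bw_{i_j})=1$. This takes an analysis of the roots, the implicit function theorem, a rank computation and a Taylor estimate.
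- For (a), he also introduces combinatorial configurations of break orbits, with different perturbations for cyclic and noncyclic configurations.

Baire's theorem then combines the tongues.

### What is new

Our proof removes both the root separation and the configurations. It treats all tongues and all parameters at once, so it does not need Baire's theorem. It uses no result from the papers above.

- For (b) and (c), we write down an approximation of $\phi$ that has exactly one singular point, in a suitable sense. Such a forcing cannot pinch.
- For (a), we leave the slopes fixed. The lengths of the $k$ pieces then have $k-2$ degrees of freedom, and pinching leaves at most $k/2-1$. The hypothesis $k>2$ is precisely the inequality $k/2-1<k-2$.

We keep from [B] and [H] the compactness and rescaling steps of §2, the approximation by simple functions and trigonometric polynomials, and the polynomial equation for $b$.

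The proof of the Theorem is complete in §§2–4. It also shows that, for *every* choice of slopes in (a), *almost every* choice of lengths does not pinch. This addresses the PL case of the question in [B] about genericity in measure. An appendix, which the main proof does not use, adds the case $r=0$, left open in [B], and all noninteger $r>0$.

## 2. Preliminaries and the key lemma

**The $G_\delta$ property.** Let $P_{p,q,n}$ be the set of forcings for which (1) holds with some $(b,\omega)\in[1/n,1]\times[-n,n]$. This rectangle is compact and (1) passes to uniform limits, so $P_{p,q,n}$ is closed under uniform convergence. The pinching forcings are the union of these countably many sets. Convergence in each of our classes implies uniform convergence. Hence the non-pinching forcings always form a $G_\delta$ set, and only density remains to be proved.

**Rescaling.** Put
$$m(\phi)=\sup_{x<y}\frac{\phi(x)-\phi(y)}{y-x}.$$
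For $b>0$, the map $F$ is strictly increasing if $b\,m(\phi)<1$, and is not monotone if $b\,m(\phi)>1$. So $\phi$ is standard-like exactly when $m(\phi)=1$. For such $\phi$ and any forcing $\psi$,
$$|m(\psi)-1|\le\|\psi-\phi\|_{\rm Lip}. \tag{2}$$
Thus if $\psi_n\to\phi$ in class (b) or (c), then the forcings $\psi_n/m(\psi_n)$ are defined and standard-like for large $n$, and they also converge to $\phi$.

**Orbits.** Suppose (1) holds. Then $f$ is an orientation-preserving homeomorphism with inverse $f^{q-1}$, and *every orbit has exactly $q$ points*. Indeed, if $F^j(x)=x+i$ with $i\in\mathbb Z$, then computing $F^{jq}(x)$ in two ways gives $jp=iq$, so $q$ divides $j$.

**Singular points.** We use three meanings of the phrase "the Lipschitz map $g$ is *regular* at $x$". Each asks that, on some neighbourhood of $x$:

- **(A)** $g$ is affine;
- **(B)** $g'$ takes only finitely many values, outside a null set;
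- **(C)** $g$ is real analytic.

A point that is not regular is *singular*. For $b>0$, the maps $f$ and $\phi$ have the same singular points in each sense.

Among bi-Lipschitz maps, each kind of regularity is preserved by composition and inversion. For (A) this is clear. For (B), bi-Lipschitz maps preserve null sets, so the formulas $(g\circ h)'=(g'\circ h)\,h'$ and $(g^{-1})'=1/(g'\circ g^{-1})$ hold almost everywhere. For (C), an analytic bi-Lipschitz map has nonzero derivative, so its inverse is analytic.

**Lemma.** *Suppose that $\phi$ is Lipschitz and that (1) holds with $b>0$. In each of the senses (A), (B), (C), an orbit of $f$ that contains a singular point of $\phi$ contains at least two.*

*Proof.* The map $f$ is bi-Lipschitz, since $f^{-1}=f^{q-1}$. The points of the orbit of $x$ other than $x$ are $f(x),\dots,f^{q-1}(x)$. If $f$ is regular at all of them, then $f^{q-1}$ is regular at $f(x)$. Its inverse $f$ is therefore regular at $x$. ∎

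## 3. Lipschitz and smooth forcings

By the Lemma, a Lipschitz forcing with exactly one singular point on the circle does not pinch. Rescaling does not change the singular points. So it suffices to approximate a given standard-like $\phi$ by forcings that are singular only at $0$.

**Proof of (b).** We use sense (B). Let $v$ be the $1$-periodic function equal to $1/j$ on $\left(\frac1{j+1},\frac1j\right]$ for $j=1,2,\dots$. Given $\varepsilon>0$, put
$$s=\varepsilon\big(\lfloor\phi'/\varepsilon\rfloor+v\big),\qquad \bar s=\int_0^1 s,\qquad \psi(x)=\phi(0)+\int_0^x(s-\bar s).$$
Then $\psi$ is a Lipschitz forcing. We have $|s-\phi'|\le\varepsilon$ almost everywhere and $\int_0^1\phi'=0$. Hence $|\bar s|\le\varepsilon$ and $\|\psi-\phi\|_{\rm Lip}\le4\varepsilon$.

Since $\phi'$ is bounded, $\lfloor\phi'/\varepsilon\rfloor$ takes finitely many values. So, up to null sets, $\psi'$ takes finitely many values near a point if and only if $v$ does. This holds at every point of the circle except $0$. ∎

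**Proof of (c).** We use sense (C). Let $u(x)=\exp(-1/\sin^2\pi x)$, with $u=0$ on $\mathbb Z$. This forcing is $C^\infty$, and it is analytic at every point of the circle except $0$. The Fejér means $\phi_n$ of $\phi$ are trigonometric polynomials that converge to $\phi$ in $C^r$. So the forcings $\phi_n+u/n$ converge to $\phi$ in $C^r$, and each is singular exactly at $0$. ∎

## 4. Piecewise linear forcings

Let $\phi$ be PL with $k$ break points. Write $w=(w_1,\dots,w_k)$ for the slopes of its pieces and $\ell=(\ell_1,\dots,\ell_k)$ for their lengths. Let $K$ be the field of real numbers that are algebraic over $\mathbb Q(w_1,\dots,w_k)$. It is countable and depends only on $w$.

**Proposition.** *If $\phi$ pinches, then $\ell$ lies in a linear subspace of $\mathbb R^k$ spanned by at most $k/2$ vectors of $K^k$.*

*Proof.* Suppose (1) holds with $b>0$. By the Lemma in sense (A), the break points lie on $d\le k/2$ orbits. These orbits cut the circle into $dq$ arcs. The map $f$ permutes the arcs as it permutes their left endpoints, that is, in $d$ cycles of length $q$. On each arc $f$ is affine, with slope $1+bw_i$ for some $i$.

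Follow an arc on which $\phi'\ne0$ around its cycle. Since $f^q$ is the identity,
$$(1+bw_{i_1})\cdots(1+bw_{i_q})=1,\qquad w_{i_1}\neq0 .$$
The left side is a nonconstant polynomial in $b$. So $b\in K$, and all slopes of $f$ lie in $K$.

Choose one arc from each cycle, and let $a_1,\dots,a_d$ be their lengths. The length of any arc is some $a_j$ times a product of slopes of $f$. Each piece of $\phi$ is a union of arcs. Hence $\ell=a_1c_1+\dots+a_dc_d$ for some vectors $c_1,\dots,c_d\in K^k$. ∎

**Proof of (a).** Let $\phi$ be standard-like, which here means $\min_i w_i=-1$. Keep $w$, the first break point and the value of $\phi$ there fixed. Let the lengths vary in
$$\Delta_w=\Big\{\ell\in(0,\infty)^k:\ \sum\ell_i=1,\ \ \sum w_i\ell_i=0\Big\}.$$
This gives a continuous family of standard-like forcings with $k$ break points, and the family contains $\phi$. The $w_i$ are not all equal, so $\Delta_w$ is a nonempty open subset of an affine space of dimension $k-2$.

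There are only countably many subspaces as in the Proposition. Each meets the hyperplane $\sum\ell_i=1$, if at all, in an affine space of dimension at most $k/2-1$. Since $k>2$, we have $k/2-1<k-2$. So the pinching length vectors form a Lebesgue null subset of $\Delta_w$. Its complement is dense, so $\phi$ is a limit of non-pinching forcings in its class. ∎

This completes the proof of the Theorem.

**Example.** Take slopes $(-1,0,1)$ and lengths $(t,1-2t,t)$, where $0<t<1/2$. If this forcing pinches, then $\ell$ is proportional to a vector of algebraic numbers. Its entries sum to $1$, so $t$ is algebraic. Thus for $t=1/\pi$ no tongue is pinched.

## Appendix. The remaining exponents

For noninteger $r>0$, let $C^r$ be the Hölder space with its usual norm.

**Supplement.** *Part (c) also holds for $r=0$ and for every noninteger $r>0$.*

*Proof.* The function $m$ is a supremum of continuous functions on $C^r$, so it is lower semicontinuous. Hence the set of standard-like forcings,
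$$S=\{m\le1\}\cap\bigcap_{n\ge1}\{m>1-1/n\},$$
is a $G_\delta$ subset of a Banach space. It is therefore completely metrizable, and so is a Baire space. For $r=0$ this is the point left open in [B]. By §2, it remains to prove density.

*The case $r=0$.* The Fejér means $\phi_n$ of $\phi\in S$ are averages of translates of $\phi$, so $m(\phi_n)\le1$. They converge uniformly to $\phi$, so lower semicontinuity gives $m(\phi_n)\to1$. Thus the smooth standard-like forcings $\phi_n/m(\phi_n)$ converge uniformly to $\phi$. Now apply (c) to each of them.

*The case of noninteger $r$.* Smooth functions are not dense in $C^r$, so we count parameters instead. By Baire's theorem, it suffices to approximate a given $\phi\in S$ by elements of $S\setminus P_{p,q,n}$, for fixed $p,q,n$.

Let $Q=[\frac1{2n},2]\times[-n,n]$. Call a $C^\infty$ forcing $\psi$ with $\|\psi\|_{\rm Lip}\le\frac12$ *bad* if
$$F(x)=x+\omega+b\,(\phi+\psi)(x)$$
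satisfies (1) for some $(b,\omega)\in Q$. By (2), if $\psi$ is small in $C^\infty$ and not bad, then $(\phi+\psi)/m(\phi+\psi)$ lies in $S\setminus P_{p,q,n}$ and is close to $\phi$ in $C^r$. So we need arbitrarily small $\psi$ that are not bad.

Put $\alpha=\min(r,1)$ and $\beta=\alpha^q$. The functions $\phi+\psi$ are uniformly $\alpha$-Hölder. So there is $C\ge1$ such that all the maps $F$ above satisfy
$$|F^j(x)-F^j(y)|\le C\max\big(|x-y|,\,|x-y|^\beta\big),\qquad 0\le j\le q. \tag{3}$$
When (1) holds, each orbit cuts the circle into $q$ arcs that $f$ permutes cyclically. One of them has length at least $1/q$, so by (3) each has length at least $(Cq)^{-1/\beta}$. Fix an open arc $J$ shorter than this. It contains at most one point of any orbit of any such $f$.

Let $\psi$ and $\tilde\psi$ be bad and supported in $J$. Let $F$ and $G$ be corresponding maps, and let $D$ be the distance between their parameters in $Q$. The implied constants below depend only on $\phi,r,q,n$.

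Outside $J$ we have $F-G=O(D)$. For $x\in J$, put $x_j=F^j(x)$, so that $x_1,\dots,x_{q-1}$ lie outside $J$ modulo $1$. Using (1) for both maps, and then (3), we get
$$G(x)-F(x)=G(x_q)-G^q(x_1)=\sum_{j=1}^{q-1}\Big[G^{q-j}\big(F(x_j)\big)-G^{q-j}\big(G(x_j)\big)\Big]=O(D^\beta).$$
Since $b\ge\frac1{2n}$, it follows that $\|\psi-\tilde\psi\|_\infty=O(D^\beta)$.

The bad forcings supported in $J$ are therefore a $\beta$-Hölder image of a subset of the plane. In the uniform norm they have Hausdorff dimension at most $2/\beta$. Take a vector space of smooth forcings supported in $J$ whose dimension is finite and greater than $2/\beta$. The bad forcings cannot cover a ball in this space, so it contains arbitrarily small $\psi$ that are not bad. ∎
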